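\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HWP}{\mathrm{HWP}}
\DeclareMathOperator{\lcm}{lcm}

\title{Changing a 2-factor via the missing 1-factor:\\
a short proof of a theorem on the Hamilton-Waterloo problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burgess, Danziger, Pastine and Traetta solved the Hamilton-Waterloo problem for cycle lengths $M,N>3$ with $\gcd(M,N)\geq 3$ and orders divisible by $4\lcm(M,N)$, leaving at most four such orders open for each pair of lengths. Their proof is a long case analysis of row-sum matrices over generalized dihedral groups.

We give a short proof. We first build a $2$-factorization in which at most one factor has the wrong cycle length, and then correct that factor by exchanging edges with the unused $1$-factor. The same argument covers further even orders.
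\end{abstract}

\section{Introduction}

All graphs considered here are finite and simple. A \emph{$k$-factor} of a graph $G$ is a $k$-regular spanning subgraph, and a \emph{$2$-factorization} is a partition of the edges of $G$ into $2$-factors. We write $C_L$ for the cycle of length $L$. A \emph{$C_L$-factor} is a $2$-factor all of whose cycles have length $L$, and a \emph{$C_L$-factorization} is a $2$-factorization into such factors.

Let $K_v^*$ stand for $K_v$ if $v$ is odd, and for $K_v$ with a $1$-factor deleted if $v$ is even. The \emph{blow-up} $G[u]$ arises from $G$ when each vertex is replaced by an independent set of size $u$, called a \emph{part}, and each edge by a complete bipartite graph. Thus $K_t[z]$ is a complete equipartite graph, and $K_t[z][u]\cong K_t[zu]$.

The \emph{Oberwolfach problem} asks for a $2$-factorization whose factors are all isomorphic to a prescribed one. For factors with a single cycle length it has been settled on complete graphs and on complete equipartite graphs. We need the following cases.

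\begin{theorem}[\cite{AH85,ASSW,HS91}]\label{OP}
If $L>3$ divides $v$, then $K_v^*$ has a $C_L$-factorization.
\end{theorem}

\begin{theorem}[\cite{Liu00,Liu03}]\label{Liu}
Suppose that $g,t\geq 3$ and $z\geq 1$, that $g$ divides $tz$, and that $(t-1)z$ is even. Then $K_t[z]$ has a $C_g$-factorization, unless $(g,t,z)$ is $(3,3,2)$, $(3,6,2)$ or $(3,3,6)$.
\end{theorem}

Allowing two cycle lengths leads to the uniform \emph{Hamilton-Waterloo problem}. A solution to $\HWP(G;M,N;\alpha,\beta)$ is a $2$-factorization of $G$ made up of $\alpha$ $C_M$-factors and $\beta$ $C_N$-factors. For $G=K_v^*$ we write $\HWP(v;M,N;\alpha,\beta)$. When $\alpha,\beta>0$, this problem can have a solution only if $\alpha+\beta=\lfloor (v-1)/2\rfloor$ and both $M$ and $N$ divide $v$.

These conditions suffice for all large $v$ by the probabilistic results of \cite{GJKKO,KS22}, which come with no explicit bound. Direct constructions handle most cases in which $M$ and $N$ are both odd \cite{BDT18} or both even \cite{BD,BDD,BDT19b}. For lengths of opposite parity the results are more partial \cite{BDT18b,KP,OO}, and the case $1\in\{\alpha,\beta\}$ is a recurring exception throughout; see the survey \cite{Survey}. The following theorem of Burgess, Danziger, Pastine and Traetta allows any parities and any split of the factors between the two lengths.

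\begin{theorem}[\cite{BDPT}]\label{main}
Let $v,M,N>3$ and $\alpha,\beta>0$ be integers with $\alpha+\beta=\lfloor (v-1)/2\rfloor$, and put $\ell=\lcm(M,N)$. Then $\HWP(v;M,N;\alpha,\beta)$ is solvable exactly when $M$ and $N$ divide $v$, apart from the following possible exceptions:
\begin{itemize}
\item $\gcd(M,N)\leq 2$;
\item $v/\ell$ is not a multiple of $4$;
\item $v\in\{4\ell,8\ell\}$;
\item $v=16\ell$, with $\gcd(M,N)$ odd;
\item $v=24\ell$, with $\gcd(M,N)=3$.
\end{itemize}
\end{theorem}

Write $M=gm$ and $N=gn$, where $g=\gcd(M,N)$. The proof in \cite{BDPT} uses Theorems \ref{OP} and \ref{Liu} to reduce the problem to $\HWP(C_g[4mn];M,N;a,b)$ with $a+b=4mn$. When $a$ and $b$ are even, a solution follows quickly from a classical theorem of M.~Hall. Nearly all the work goes into odd $a$ and $b$. It requires matrices over generalized dihedral groups, three cases according to the power of $2$ in $mn$, and seven separate constructions for $1\in\{a,b\}$.

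Our purpose is to prove Theorem \ref{main} without solving the odd case on $C_g[4mn]$ at all. Since $v$ is even, one $1$-factor of $K_v$ is left unused, and we are free to choose it. We show that it can be chosen so that its union with one of the $C_N$-factors contains a $C_M$-factor. That union is a cubic graph, so what remains of it is again a $1$-factor, and we have changed the number of $C_M$-factors by one. The only results we quote are Theorems \ref{OP} and \ref{Liu} and Hall's theorem, all of which are also quoted in \cite{BDPT}.

The reduction to blown-up cycles and the use of Hall's theorem in the even case follow \cite{BDPT}, and the passage from matrices to $2$-factors appears earlier in \cite{BDT18,BDT19}; we include proofs of these steps. Moving the unused $1$-factor to get around a parity obstruction is an idea that Odaba\c{s}{\i} and \"Ozkan \cite{OO} applied to $C_4$-factors, with parts of size $4$. The new ingredient here is Theorem \ref{exchange}, which performs such an exchange on a single factor, for all the cycle lengths in question at once.

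With a few more lines, the method also gives the following strengthening of Theorem \ref{main}.

\begin{theorem}\label{more}
Let $M,N>3$ satisfy $\gcd(M,N)\geq 3$, let $v$ be an even positive integer divisible by $\ell=\lcm(M,N)$, and let $\alpha,\beta\geq0$ satisfy $\alpha+\beta=v/2-1$. Then $\HWP(v;M,N;\alpha,\beta)$ is solvable, except possibly when $v/\ell\in\{1,2,4,6,8\}$, or when $v\equiv 2\pmod 4$ and $M\not\equiv N\pmod 2$.
\end{theorem}

Section \ref{sec:prelim} treats the even case on blown-up cycles, and Section \ref{sec:exchange} contains the exchange. The two are combined in Section \ref{sec:main} to give Theorem \ref{main}. Section \ref{sec:more}, which is not needed for that proof, establishes Theorem \ref{more}.

\section{Preliminary results}\label{sec:prelim}

\subsection{Winding factors}

Let $g\geq 3$, and let $V_i$ ($i\in\Z_g$) be the parts of $C_g[u]$ in cyclic order. We call a $2$-factor of $C_g[u]$ \emph{winding} if its edges between $V_i$ and $V_{i+1}$ form a perfect matching of these two parts for every $i$. Each cycle of a winding factor therefore runs through the parts in cyclic order, and a cycle of length $gn$ goes round $n$ times. A $2$-factorization is \emph{winding} if all its factors are.

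\subsection{Row-sum matrices over an abelian group}

Let $\Gamma$ be a finite abelian group. We write $\omega(x)$ for the order of $x\in\Gamma$, and $\sigma(\Gamma)$ for the sum of all the elements of $\Gamma$. As $x\mapsto -x$ permutes $\Gamma$, we have $2\sigma(\Gamma)=0$. It follows that $\sigma(\Z_{2p}\times\Z_{2q})=0$ for all $p,q\geq1$, because each coordinate takes each of its values the same even number of times.

\begin{theorem}[M.~Hall \cite{Hall}]\label{hall}
Let $\Gamma$ be an abelian group of order $u$, and let $\delta_1,\ldots,\delta_u\in\Gamma$, not necessarily distinct, have sum $0$. Then there are two orderings $x_1,\ldots,x_u$ and $y_1,\ldots,y_u$ of $\Gamma$ with $x_k+y_k=\delta_k$ for all $k$.
\end{theorem}

The usual statement has $x_k-y_k$; negating the second ordering gives the form above.

\begin{lemma}\label{rowsum}
Let $g\geq 3$, let $\Gamma$ be an abelian group of order $u$, and let $\delta_1,\ldots,\delta_u\in\Gamma$ have sum $g\sigma(\Gamma)$. Then $C_g[u]$ has a winding $2$-factorization $F_1,\ldots,F_u$ in which $F_k$ is a $C_{g\omega(\delta_k)}$-factor.
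\end{lemma}

\begin{proof}
We build a $u\times g$ matrix $(d_{ki})$, with columns indexed by $\Z_g$, in which every column is an ordering of $\Gamma$ and row $k$ has sum $\delta_k$. Fill $g-2$ columns with arbitrary orderings, and let $\rho_k$ be the sum so far in row $k$. The elements $\delta_k-\rho_k$ add up to $2\sigma(\Gamma)=0$, so Theorem \ref{hall} supplies the last two columns.

Take $V_i=\{i\}\times\Gamma$, and let $F_k$ be the winding factor with edges $(i,x)(i+1,x+d_{ki})$, for $i\in\Z_g$ and $x\in\Gamma$. An edge $(i,x)(i+1,y)$ lies in exactly one $F_k$, since $y-x$ occurs once in column $i$. Going round once in $F_k$ leads from $(0,x)$ to $(0,x+\delta_k)$, so every cycle of $F_k$ has length $g\omega(\delta_k)$.
\end{proof}

\begin{theorem}\label{even}
Let $g\geq 3$ and $m,n\geq 1$. If $a,b\geq 0$ are even and $a+b=4mn$, then $\HWP(C_g[4mn];gm,gn;a,b)$ has a winding solution.
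\end{theorem}

\begin{proof}
The group $\Gamma=\Z_{2m}\times\Z_{2n}$ has $\sigma(\Gamma)=0$ and contains elements $x$ and $y$ of orders $m$ and $n$, respectively. Apply Lemma \ref{rowsum} to the zero-sum list
\begin{equation}\label{list}
\underbrace{x,-x,\ldots,x,-x}_{a\text{ terms}},\
\underbrace{y,-y,\ldots,y,-y}_{b\text{ terms}}.
\end{equation}
The first $a$ factors are $C_{gm}$-factors and the others are $C_{gn}$-factors.
\end{proof}

\section{Changing the cycle length of one factor}\label{sec:exchange}

The goal of this section is the following result.

\begin{theorem}\label{exchange}
Let $g\geq 3$, $m\geq 2$ and $n\geq 1$, let $u$ be a multiple of $mn$, and let $F$ be a winding $C_{gn}$-factor of $C_g[u]$. Then there is a matching $J$, each edge of which joins two vertices of the same part, such that $F\cup J$ has a $C_{gm}$-factor.
\end{theorem}

All the new cycles will be copies of a single pattern on the set $\Z_g\times\{1,\ldots,m\}$. On this set, call the edges $(i,j)(i+1,j)$ \emph{horizontal}, and the edges $(i,j)(i,j')$ with $j\neq j'$ \emph{vertical}. The horizontal edges with second coordinate $j$ form a $g$-cycle $R_j$.

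\begin{lemma}\label{pattern}
For $g\geq 3$ and $m\geq 2$, there is a cycle $H$ through all of $\Z_g\times\{1,\ldots,m\}$ whose edges are horizontal or vertical, and whose vertical edges form a matching.
\end{lemma}

\begin{proof}
Suppose that $g\geq 4$. Start from $R_1\cup\cdots\cup R_m$. For $j=1,\ldots,m-1$ in turn, replace the two horizontal edges of the square $\{i,i+1\}\times\{j,j+1\}$ by its two vertical edges, where $i=0$ for odd $j$ and $i=2$ for even $j$. These squares are pairwise vertex-disjoint, and step $j$ joins $R_{j+1}$ to the cycle already formed from $R_1,\ldots,R_j$.

Suppose that $g=3$. Let $c_1,\ldots,c_{m-1}$ be alternately $0$ and $1$, and let $c_m=2$, so that $c_j\neq c_{j+1}$ for all $j$ modulo $m$. For each $j$ in turn, go from $(c_j,j)$ to $(c_{j+1},j)$ through the third vertex of $R_j$, and then vertically to $(c_{j+1},j+1)$. This traces the required cycle.
\end{proof}

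\begin{proof}[Proof of Theorem \ref{exchange}]
The factor $F$ has $u/n$ cycles, and this number is a multiple of $m$. Divide the cycles into sets of size $m$. It is enough to treat one such set, say $Z_1,\ldots,Z_m$.

Let $H$ be given by Lemma \ref{pattern}. Being a cycle of length $gm>g$, it omits some edge $(i_j,j)(i_j+1,j)$ of each $R_j$. Delete from $Z_j$ its $n$ edges between $V_{i_j}$ and $V_{i_j+1}$. Because $F$ is winding, $Z_j$ falls into $n$ paths $P_{j1},\ldots,P_{jn}$, each of which runs once through the parts $V_{i_j+1},V_{i_j+2},\ldots,V_{i_j}$ in this order.

For $k=1,\ldots,n$, let $H_k$ be the copy of $H$ obtained by replacing each vertex $(i,j)$ with the vertex of $P_{jk}$ that lies in $V_i$. The $gm$-cycles $H_1,\ldots,H_n$ partition the vertices of $Z_1\cup\cdots\cup Z_m$. An edge of $H$ in $R_j$ becomes an edge of $P_{jk}$, and hence of $F$. The vertical edges of $H$ become pairwise disjoint edges inside parts, and we put these into $J$.
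\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec:main}

Fix $M>N>3$ with $g=\gcd(M,N)\geq 3$, and write $M=gm$ and $N=gn$. Then $m\geq 2$ and $\ell=gmn$. For a positive multiple $u$ of $mn$, let $A(u)$ be the set of those $a\in\{0,\ldots,u\}$ for which $\HWP(C_g[u];M,N;a,u-a)$ has a winding solution. We call $u$ \emph{good} if $A(u)$ contains $0$, $u$, and at least one of any two consecutive integers in $\{0,\ldots,u\}$. By Theorem \ref{even}, $4mn$ is good.

\begin{theorem}\label{assemble}
Let $u$ be good and let $v=gus$ be even, where $s\geq 3$ is an integer, $s\neq 4$ if $g$ is odd, and $(g,s)\neq(3,6)$. Then $\HWP(v;M,N;\alpha,\beta)$ is solvable for all $\alpha,\beta\geq 0$ with $\alpha+\beta=v/2-1$.
\end{theorem}

\begin{proof}
If $(s-1)g$ is even, put $(t,z)=(s,g)$. Otherwise $g$ is odd and $s\geq 6$ is even, and we put $(t,z)=(s/2,2g)$. In both cases $t\geq 3$, and Theorem \ref{Liu} splits $K_t[z]$ into $r=(t-1)z/2\geq z$ $C_g$-factors.

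Let $w=zu$, so that $v=tw$. Blowing up these factors by $u$ gives a decomposition
\[
K_v=G_0\cup G_1\cup\cdots\cup G_r
\]
into edge-disjoint spanning subgraphs, where $G_0$ consists of $t$ disjoint copies of $K_w$ and each other $G_i$ consists of disjoint copies of $C_g[u]$. Every part of every such copy lies within a component of $G_0$.

The number $w$ is a multiple of $\ell$, and it is even because $w=v-2ru$. Put $h=w/2-1$. All $1$-factors of $K_w$ are equivalent under relabelling, so Theorem \ref{OP} shows that
\begin{itemize}
\item[$(*)$] for \emph{every} $1$-factor $I$ of $G_0$, the graph $G_0-I$ splits into $h$ $C_M$-factors, and also into $h$ $C_N$-factors.
\end{itemize}
Now $\alpha+\beta=h+ru$ and $ru\geq w>h$, so the larger of $\alpha$ and $\beta$ is at least $h$. We reserve $G_0$ for $h$ factors of the corresponding length. There remain $ru$ factors to be found. Write the number of $C_M$-factors among them as $a_1+\cdots+a_r$, with $0\leq a_1\leq u$ and $a_i\in\{0,u\}$ for $i\geq 2$.

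For $i\geq 2$ we have $a_i\in A(u)$, so $G_i$ splits, component by component, into $a_i$ $C_M$-factors and $u-a_i$ $C_N$-factors. If $a_1\in A(u)$, we split $G_1$ in the same way and finish by applying $(*)$ with any $I$.

Otherwise $a_1-1\in A(u)$. Split $G_1$ into $a_1-1$ $C_M$-factors and $u-a_1+1$ $C_N$-factors, winding on each component, and let $F$ be one of the $C_N$-factors. Applying Theorem \ref{exchange} to each component of $G_1$, we obtain a matching $J\subseteq G_0$ and a $C_M$-factor $F'\subseteq F\cup J$. The components of $G_0$ are complete graphs of even order, so $J$ extends to a $1$-factor $I$ of $G_0$. Apply $(*)$ with this $I$. The graph $F\cup I$ is cubic and contains the $2$-factor $F'$, so its remaining edges form a $1$-factor $I'$. Replacing $F$ by $F'$ gives a $2$-factorization of $K_v-I'$ with $\alpha$ $C_M$-factors and $\beta$ $C_N$-factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
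Necessity is clear, and the case $M=N$ is Theorem \ref{OP}. By symmetry we may assume that $M>N$. If $\ell$ divides $v$ and none of the listed exceptions occurs, then $g\geq 3$ and $v=4\ell s$, where $s\geq 3$, $s\neq 4$ if $g$ is odd, and $(g,s)\neq(3,6)$. Apply Theorem \ref{assemble} with $u=4mn$.
\end{proof}

\section{The proof of Theorem \ref{more}}\label{sec:more}

We keep the notation of Section \ref{sec:main}. All that is needed is a smaller good value of $u$.

\begin{lemma}\label{smaller}
Let $u=2mn$ if $g$ is odd and $mn\equiv 2\pmod 4$, and let $u=mn$ otherwise. Then $u$ is good.
\end{lemma}

\begin{proof}
In each case we apply Lemma \ref{rowsum}.

Case 1: $mn$ is odd. Take $\Gamma=\Z_u$, for which $\sigma(\Gamma)=0$. Given $x\in\Gamma$ and a non-negative integer $c\neq 1$, there is a zero-sum list of $c$ elements of order $\omega(x)$: use pairs $x,-x$, together with one triple $x,x,-2x$ if $c$ is odd. Hence $A(u)$ contains every $a\in\{0,\ldots,u\}$ other than possibly $1$ and $u-1$. Since $u\geq 3$, this is enough unless $u=3$. In that case $(m,n)=(3,1)$, and the list $1,-1,0$ shows that $2\in A(u)$.

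Case 2: $mn$ is even, and either $g$ is even or $mn\equiv 2\pmod 4$. Take $\Gamma=\Z_{mn}$ if $g$ is even, and $\Gamma=\Z_2\times\Z_{mn}$ if $g$ is odd. Then $|\Gamma|=u$ and $g\sigma(\Gamma)=0$. The list \eqref{list}, with $b=u-a$ and with $x,y\in\Gamma$ of orders $m,n$, shows that $A(u)$ contains every even $a\in\{0,\ldots,u\}$.

Case 3: $g$ is odd and $4$ divides $mn$. As $m$ and $n$ are coprime, one of them is odd and the other is a multiple of $4$. Let $a\in\{0,\ldots,u\}$ be even, and form the list \eqref{list} in $\Z_u$ with $b=u-a$. If some term $e$ has order $d$ divisible by $4$, replace that term by $e+u/2=(1+d/2)e$. This element still has order $d$, because $1+d/2$ is coprime to $d$, and the list now has sum $u/2=g\sigma(\Z_u)$. Otherwise all the terms have the same odd order $d$, which divides $u/2$. We then use instead $u/2$ pairs $e,-e$ of elements of order $d$ in $\Gamma=\Z_2\times\Z_{u/2}$, for which $\sigma(\Gamma)=0$. Either way $a\in A(u)$.
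\end{proof}

\begin{proof}[Proof of Theorem \ref{more}]
As before, we may assume that $M>N$. Suppose that neither exception occurs, and take $u$ from Lemma \ref{smaller}. If $u=mn$, then Theorem \ref{assemble} applies with $s=v/\ell$. If $u=2mn$, then $\ell\equiv 2\pmod 4$ and $M\not\equiv N\pmod 2$. Hence $4$ divides $v$, and $s=v/(2\ell)$ is an integer with $s\geq 5$. Theorem \ref{assemble} applies when $s\neq 6$, and the remaining order $v=12\ell$ is covered by Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH85} B. Alspach and R. H\"aggkvist, Some observations on the Oberwolfach problem, \emph{J. Graph Theory} 9 (1985), 177--187.

\bibitem{ASSW} B. Alspach, P. J. Schellenberg, D. R. Stinson and D. Wagner, The Oberwolfach problem and factors of uniform odd length cycles, \emph{J. Combin. Theory Ser. A} 52 (1989), 20--43.

\bibitem{BD} D. Bryant and P. Danziger, On bipartite 2-factorizations of $K_n-I$ and the Oberwolfach problem, \emph{J. Graph Theory} 68 (2011), 22--37.

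\bibitem{BDD} D. Bryant, P. Danziger and M. Dean, On the Hamilton-Waterloo problem for bipartite 2-factors, \emph{J. Combin. Des.} 21 (2013), 60--80.

\bibitem{BDPT} A. C. Burgess, P. Danziger, A. Pastine and T. Traetta, Constructing uniform 2-factorizations via row-sum matrices: solutions to the Hamilton-Waterloo problem, \emph{J. Combin. Theory Ser. A} 201 (2024), 105803; arXiv:2209.11137.

\bibitem{BDT18} A. C. Burgess, P. Danziger and T. Traetta, On the Hamilton-Waterloo problem with odd cycle lengths, \emph{J. Combin. Des.} 26 (2018), 51--83.

\bibitem{BDT18b} A. C. Burgess, P. Danziger and T. Traetta, On the Hamilton-Waterloo problem with cycle lengths of distinct parities, \emph{Discrete Math.} 341 (2018), 1636--1644.

\bibitem{BDT19} A. C. Burgess, P. Danziger and T. Traetta, On the generalized Oberwolfach problem, \emph{Ars Math. Contemp.} 17 (2019), 67--78.

\bibitem{BDT19b} A. C. Burgess, P. Danziger and T. Traetta, The Hamilton-Waterloo problem with even cycle lengths, \emph{Discrete Math.} 342 (2019), 2213--2222.

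\bibitem{Survey} A. C. Burgess, P. Danziger and T. Traetta, A survey on constructive methods for the Oberwolfach problem and its variants, arXiv:2308.04307.

\bibitem{GJKKO} S. Glock, F. Joos, J. Kim, D. K\"uhn and D. Osthus, Resolution of the Oberwolfach problem, \emph{J. Eur. Math. Soc.} 23 (2021), 2511--2547.

\bibitem{Hall} M. Hall, Jr., A combinatorial problem on abelian groups, \emph{Proc. Amer. Math. Soc.} 3 (1952), 584--587.

\bibitem{HS91} D. G. Hoffman and P. J. Schellenberg, The existence of $C_k$-factorizations of $K_{2n}-F$, \emph{Discrete Math.} 97 (1991), 243--250.

\bibitem{KS22} P. Keevash and K. Staden, The generalised Oberwolfach problem, \emph{J. Combin. Theory Ser. B} 152 (2022), 281--318.

\bibitem{KP} M. Keranen and A. Pastine, On the Hamilton-Waterloo problem: the case of two cycles sizes of different parity, arXiv:1712.09291.

\bibitem{Liu00} J. Liu, A generalization of the Oberwolfach problem and $C_t$-factorizations of complete equipartite graphs, \emph{J. Combin. Des.} 8 (2000), 42--49.

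\bibitem{Liu03} J. Liu, The equipartite Oberwolfach problem with uniform tables, \emph{J. Combin. Theory Ser. A} 101 (2003), 20--34.

\bibitem{OO} U. Odaba\c{s}{\i} and S. \"Ozkan, The Hamilton-Waterloo problem with $C_4$ and $C_m$ factors, \emph{Discrete Math.} 339 (2016), 263--269; arXiv:1505.08121.

\end{thebibliography}

\end{document}
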